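\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{defn}{Definition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{defn}{section}

\newcommand{\isom}{\cong}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mt}{\widetilde{\mathcal{M}_{1,1}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
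\renewcommand{\Im}{\operatorname{Im}}

\title[The $A_2$ stability space by a degree count]{The modular curve and the stability space of the $\CY_3$ category of type $A_2$: a proof by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Sutherland's theorem that the principal component of the stability space of the $\CY_3$ category of the $A_2$ quiver, taken modulo $\C$, is the space of framed elliptic curves, with the periods of $y\,dz$ as central charges. An elementary bound on the arguments of two integrals lifts the period map to the stability space. It also shows that the lift is proper and has degree one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the finite dimensional derived category of the Ginzburg dg algebra of the $A_2$ quiver. It is a $\CY_3$ triangulated category, and its standard heart $\A^0$ is the category of representations of the quiver. The simple objects $S$ and $T$ of $\A^0$ are spherical, their classes form a basis of $K(\D)$, and $\Hom^\bullet(S,T) \isom \C[-1]$. The only other indecomposable object of $\A^0$ is the extension
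\begin{equation} \label{ext}
 0 \to T \to E \to S \to 0.
\end{equation}
Write $\Stab^0(\D)$ for the component of Bridgeland's space $\Stab(\D)$ \cite{B} containing the stability conditions with heart $\A^0$. Write $\Aut^0(\D)$ for the group of transformations of this component induced by autoequivalences. The shifts form a central subgroup $\Z \subset \Aut^0(\D)$.

This paper gives a new proof of the results of Sutherland \cite{Su}. Section two constructs a chart on $\Stab^0(\D)/\C$ and uses it to find the group.

\begin{thm} \label{aut}
There is an isomorphism $\Aut^0(\D) \isom \Br_3$, and the action on $K(\D)$ identifies $\Aut^0(\D)/\Z$ with $\PSL(2,\Z)$.
\end{thm}

Section three treats the main theorem. Let $\Mt$ be the space of elliptic curves $C$ framed by an oriented basis $(\alpha,\beta)$ of $H_1(C,\Z)$. We identify this basis with $([S],[T])$. A Weierstrass model of $C$ carries the differential $\lambda = y\,dz$, which has a pole of order six at the origin and double zeroes at the half-periods.

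\begin{thm} \label{stab}
The period map of $\lambda$ lifts to a biholomorphism $f$:
\begin{center}
\begin{tikzpicture}
  \node (A) at (0,1.6) {$\Mt$};
  \node (B) at (3.6,1.6) {$\Stab^0(\D)/\C$};
  \node (C) at (3.6,0) {$\Pb\Hom(K(\D),\C)$};
  \draw[->] (A) -- node[above] {$f$} (B);
  \draw[->] (A) -- node[below left] {$p=[\int_\alpha \lambda : \int_\beta \lambda]$} (C);
  \draw[->] (B) -- node[right] {$\bar Z=[Z(S):Z(T)]$} (C);
\end{tikzpicture}
\end{center}
The map $f$ intertwines the deck group $\PSL(2,\Z)$ of $\Mt$ with $\Aut^0(\D)/\Z$, these groups being identified through their actions on $K(\D)$.
\end{thm}

It follows that $\Stab^0(\D)$ is, $\Br_3$-equivariantly, the universal cover of the space of elliptic curves equipped with a non-zero holomorphic differential (Corollary \ref{cover}).

The proof rests on one inequality. Let $P(u)$ be the ratio of the periods of $\lambda$ on the curve $y^2 = z(z+1)(z-u)$. Then the argument of $iP(u)$ lies between $\frac32 \arg u$ and $2\arg u$, as one sees by looking at the integrands. This is enough to define $f$ and to show that it is proper. One fibre of $f$ is then seen to be a single unramified point, so $f$ has degree one.

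\begin{rmk}
The proof in \cite{Su} and its extension to $\CY_n$ categories by Bridgeland, Qiu and Sutherland \cite{BQS} are the closest to ours. They find the group from the exchange graph and the faithfulness theorem of Seidel and Thomas \cite{ST}. They then construct a fundamental domain and match it with the image of a branch of the period map, using a hypergeometric equation and Schwarz's theory of triangle maps. A second route, due to Bridgeland and Smith \cite{BS} and Ikeda \cite{I}, is much more general and goes through the trajectories of quadratic differentials. For the topology of the stability space in Dynkin type see \cite{Q,QW}. The function $p$ also occurs in the theory of Eisenstein series, as the function $s_4$ whose mapping properties Bonk \cite{Bo} determines by the argument principle.

We use no tilting, faithfulness theorem, differential equation or trajectories. We do not determine the image of any region under $p$, and we do not need to know in advance that $p$ is locally injective. The new ingredients are Lemma \ref{angle} and its use in a degree count. Section two is largely a rearrangement of known ideas: the autoequivalences $\Sigma$ and $\Delta$, the coordinate $Z(S)/Z(T)$ and the idea of a width come from \cite{Su}, and Lemma \ref{twists} is also in \cite[Sect 2]{BQS}. Covering a component by translates of one chamber is a standard method, used for example in \cite{BM}. None of the results of these papers is assumed.
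\end{rmk}

\section{Autoequivalences}

This section contains the proof of Theorem \ref{aut}. The stability conditions with heart $\A^0$ give an open slit plane $W$ in $\Stab^0(\D)/\C$. We find two autoequivalences which move $W$ to overlapping charts, and show that they generate $\Aut^0(\D)$.

We use the following general facts. Here $\phi^+_\sigma(A)$ and $\phi^-_\sigma(A)$ are the largest and smallest phases of the Harder--Narasimhan factors of $A \neq 0$.
\begin{itemize}
\item The topology of $\Stab(\D)$ comes from a generalised metric $d$ such that $|\phi^\pm_\sigma(A) - \phi^\pm_{\sigma'}(A)| \leq d(\sigma,\sigma')$ for all $A \neq 0$ \cite[Sect 3.2]{Br2}.
\item On each component, the central charge is a local homeomorphism to a linear subspace of $\Hom(K(\D),\C)$ \cite[Thm 1.2]{B}.
\item Suppose a heart has finite length and $n$ simple objects. Their central charges identify the space of stability conditions having this heart with $H^n$, where $H = \{me^{i\pi\phi} : m>0,\ 0<\phi\leq 1\}$ \cite[Lemma 5.2]{Br2}.
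\end{itemize}
By the third fact, the linear subspace belonging to $\Stab^0(\D)$ is all of $\Hom(K(\D),\C)$.

A number $t \in \C$ acts on $\Stab(\D)$ by multiplying $Z$ by $e^{-i\pi t}$ and lowering all phases by $\Re t$, so that $1$ acts as the shift. This is an isometry which moves every point a distance $\max(|\Re t|, \pi|\Im t|)$, so the action is free and proper. Hence $\Stab^0(\D)$ is a principal $\C$-bundle over a connected Riemann surface
\[
 X = \Stab^0(\D)/\C,
\]
and $\bar Z$ is a local biholomorphism on $X$. We regard $\bar Z$ as the function $r = Z(S)/Z(T)$.

A spherical object $A$ defines an autoequivalence $\Phi_A$ \cite{ST} with
\[
 \Phi_A(B) = \Cone(\Hom^\bullet(A,B) \otimes A \to B).
\]
In particular $\Phi_A(A) = A[-2]$ and $\Phi_{A[1]}(B) = \Phi_A(B)$.

\begin{lemma} \label{twists}
The autoequivalences $\Sigma = \Phi_S\Phi_T[2]$ and $\Delta = \Phi_T\Sigma[1]$ act by
\[
 \Sigma: T \mapsto E \mapsto S \mapsto T[1], \qquad \Delta: S \mapsto T \mapsto S[1].
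\]
\end{lemma}

\begin{proof}
We have $\Phi_S(T) = \Cone(S[-1] \to T) = E$, so $\Sigma T = E$. Apply $\Hom^\bullet(T,-)$ to (\ref{ext}). The connecting map $\Hom^2(T,S) \to \Hom^3(T,T)$ is an isomorphism by $\CY_3$ duality, so $\Hom^\bullet(T,E)$ is spanned by the inclusion. Thus $\Phi_T(E) = S$, that is, $\Phi_T\Phi_S(T) = S$.

This computation applies to any pair of spherical objects with $\Hom^\bullet \isom \C[-1]$. For the pair $(T,S[1])$ it gives $\Phi_S\Phi_T(S[1]) = T$, so $\Sigma S = T[1]$. Applying $\Sigma$ to (\ref{ext}) now shows that $\Sigma E$ is the cone of a non-zero map $T \to E$, which is $S$. Finally $\Delta S = \Phi_T(T)[2] = T$ and $\Delta T = \Phi_T(E)[1] = S[1]$.
\end{proof}

\begin{defn}
The width of a point $x \in \Stab(\D)/\C$ represented by $\sigma$ is
\[
 \varphi(x) = \phi^+_\sigma(S \oplus T) - \phi^-_\sigma(S \oplus T).
\]
Let $W$ be the open set on which $\varphi < 1$.
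\end{defn}

\noindent For an autoequivalence $\Phi$, the width $\varphi(\Phi^{-1}x)$ is given by the same formula with $\Phi S \oplus \Phi T$ in place of $S \oplus T$. Put $\Omega = \C \setminus (-\infty,0]$. Arguments and square roots always take their principal values.

\begin{lemma} \label{chart}
The set $W$ lies in $X$, and $r: W \to \Omega$ is a biholomorphism with $\varphi = |\arg r|/\pi$. At $x \in W$ the stable objects are the shifts of $S$ and $T$, together with those of $E$ when $\Im r(x) > 0$. Moreover:
\begin{enumerate}
\item[(a)] if $\Im r(x) < 0$, then $x \in \Delta W$ and $\varphi(x) + \varphi(\Delta^{-1}x) = 1$;
\item[(b)] if $\Im r(x) > 0$, then $x \in \Sigma W \cap \Sigma^2 W$ and $\varphi(x) + \varphi(\Sigma^{-1}x) + \varphi(\Sigma^{-2}x) = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $x \in W$ by a stability condition with $\phi^+(S\oplus T) + \phi^-(S \oplus T) = 1$. Its heart contains $S$ and $T$, hence contains $\A^0$. Nested hearts of bounded t-structures are equal, so its heart is $\A^0$. After rescaling so that $|Z(T)| = 1$, it is determined by $r(x)$. Conversely, for any stability condition with heart $\A^0$, the objects $S$ and $T$ are stable and $\varphi = |\phi(S) - \phi(T)| < 1$. The values of $r$ which occur in this way are exactly the points of $\Omega$. This proves the first assertion.

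A stable object is a shift of an indecomposable object of the heart. The only proper non-zero subobject of $E$ is $T$, so $E$ is stable exactly when $\phi(T) < \phi(S)$. This proves the second assertion.

In case (a) we have $\phi(S) < \phi(T) < \phi(S)+1$, and Lemma \ref{twists} gives
\[
 \varphi(\Delta^{-1}x) = \phi(S) + 1 - \phi(T) < 1.
\]
In case (b) we have $\phi(T) < \phi(E) < \phi(S) < \phi(T)+1$, and it gives
\[
 \varphi(\Sigma^{-1}x) = \phi(T) + 1 - \phi(E) < 1, \qquad \varphi(\Sigma^{-2}x) = \phi(E) + 1 - \phi(S) < 1.
\]
The two sums follow.
\end{proof}

In particular $\Sigma$ and $\Delta$ preserve $\Stab^0(\D)$. An autoequivalence fixing $S$ and $T$ is trivial in $\Aut^0(\D)$, because it has a fixed point in the connected space $\Stab^0(\D)$ and preserves the local homeomorphism $Z$. So $\Sigma^3 = \Delta^2 = [1]$ in $\Aut^0(\D)$, and we obtain a homomorphism
\begin{equation} \label{braid}
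 \Br_3 = \langle \Sigma, \Delta \mid \Sigma^3 = \Delta^2 \rangle \to \Aut^0(\D).
\end{equation}
The group $\Aut^0(\D)$ acts on $K(\D)$, since the central charges fill an open subset of $\Hom(K(\D),\C)$. In the basis $([S],[T])$ we have
\[
 \Sigma = \begin{pmatrix} 0 & 1 \\ -1 & 1 \end{pmatrix}, \qquad \Delta = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
\]
These matrices generate $\SL(2,\Z)$ and give the classical presentation $\Z/3 * \Z/2$ of $\Gamma = \PSL(2,\Z)$. An element of the kernel of (\ref{braid}) therefore has the form $\Delta^{2k}$. It acts as $[k]$, so $k=0$. Thus (\ref{braid}) is injective, and $\Gamma = \Br_3/\Z$ acts on $X$ in such a way that $\bar Z$ is equivariant.

\begin{lemma} \label{finite}
Suppose that $x_n \to x$ in $X$, and that $g_n \in \Gamma$ satisfy $\sup_n \varphi(g_n^{-1}x_n) < 1$. Then some subsequence of $(g_n)$ has a constant value $g$ with $x \in gW$.
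\end{lemma}

\begin{proof}
Choose representatives $\sigma_n \to \sigma$. We have $|\varphi(g_n^{-1}x) - \varphi(g_n^{-1}x_n)| \leq 2d(\sigma,\sigma_n)$, so $x \in g_nW$ for all large $n$. By Lemma \ref{chart} the stable objects of $x$ then have at most six classes in $K(\D)$, and these include $\pm g_n[S]$ and $\pm g_n[T]$. This leaves finitely many possibilities for $g_n$.
\end{proof}

Let $x_0 \in W$ be the point with $r = -i$.

\begin{lemma} \label{rigid}
If $\Phi \in \Aut^0(\D)$ and $\Phi x_0 \in W$, then $\Phi$ is a power of $\Delta$ and $\Phi x_0 = x_0$.
\end{lemma}

\begin{proof}
The stable objects of $\Phi x_0$ are the shifts of $\Phi S$ and $\Phi T$, and they include $S$ and $T$. After composing $\Phi$ with a power of $\Delta$ we therefore have $\Phi S = S$ and $\Phi T = T[k]$. As $\Hom^\bullet(S,T)$ lies in a single degree, $k=0$, and this composite is trivial. Finally $\Delta$ fixes $x_0$: by Lemma \ref{chart}(a) the point $\Delta^{-1}x_0$ lies in $W$, and its coordinate is $-1/r(x_0) = -i$.
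\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
By Lemma \ref{chart} each point of $W$ has a $\Gamma$-translate of width at most $2/3$. So the open set $\bigcup_{g \in \Gamma} gW$ is closed by Lemma \ref{finite}, and equals $X$. Given $\Phi \in \Aut^0(\D)$, there is thus $\Psi \in \Br_3$ with $\Psi\Phi x_0 \in W$. Lemma \ref{rigid} shows that $\Phi \in \Br_3$, so (\ref{braid}) is also surjective.
\end{proof}

\section{Stability conditions}

We turn to Theorem \ref{stab}. We estimate the period map on an explicit chart of $\Mt$, and find that it sends this chart into $W$ compatibly with all overlaps. This defines $f$. We then compute the degree of $f$ over the point $x_0$.

A basis $(\alpha,\beta)$ of $H_1(C,\Z)$ is a framing if $\tau = \int_\alpha \omega / \int_\beta \omega$ lies in the upper half-plane $\h$, where $\omega = dz/y$. The coordinate $\tau$ identifies $\Mt$ with $\h$. We view a framing as an isomorphism $K(\D) \to H_1(C,\Z)$, and $g \in \Gamma$ acts by precomposition with $g^{-1}$. The sign of $g$ is immaterial because of the involution $\iota(z,y) = (z,-y)$.

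We write curves as $y^2 = q(z)$ with $q$ a monic cubic. The isomorphisms between two such curves are the maps
\begin{equation} \label{scale}
 (z,y) \mapsto (k^2z + l,\, k^3y)
\end{equation}
which carry roots to roots. They rescale $\omega$ by $k^{-1}$ and $\lambda$ by $k^5$. As $\lambda$ has only one pole it has no residue. Its periods therefore give an element of $\Hom(K(\D),\C)$ which, up to scale, depends only on the framed curve, and does so equivariantly. Lemmas \ref{angle} and \ref{overlap}(a) show in passing that this element is never zero, so that $p$ is defined.

\begin{defn}
For $u \in \Omega$ let $C_u$ be the curve $y^2 = z(z+1)(z-u)$. Lift the segments $[0,u]$ and $[-1,0]$ to the paths
\begin{align*}
 \gamma_\alpha(s) &= \bigl(su,\ -iu\sqrt{s(1-s)}\sqrt{1+su}\,\bigr), \\
 \gamma_\beta(s) &= \bigl(s-1,\ \sqrt{s(1-s)}\sqrt{u+1-s}\,\bigr),
\end{align*}
where $0 \leq s \leq 1$. Put $\alpha = \gamma_\alpha - \iota\gamma_\alpha$, $\beta = \gamma_\beta - \iota\gamma_\beta$ and $c(u) = (C_u,\alpha,\beta)$.
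\end{defn}

The cycles $\alpha$ and $\beta$ meet once, transversally, so they form a basis. At $u=1$ the substitution $s \mapsto 1-s$ in $\int_\beta \omega$ shows that $\tau = i$. By continuity $(\alpha,\beta)$ is always a framing, and we have a holomorphic map $c: \Omega \to \Mt$. Note that $\Delta$ acts by $\tau \mapsto -1/\tau$ and so fixes $c(1)$.

The periods of $\lambda$ are $\int_\alpha \lambda = -2iu^2I(u)$ and $\int_\beta \lambda = 2J(u)$, where
\[
 I(u) = \int_0^1 \sqrt{s(1-s)}\sqrt{1+su}\,ds, \qquad J(u) = \int_0^1 \sqrt{s(1-s)}\sqrt{u+s}\,ds.
\]
Since $J(u) = \sqrt{u}\,I(1/u)$, their ratio is
\begin{equation} \label{ratio}
 P(u) = -iu^2\,\frac{I(u)}{J(u)} = -iu^{3/2}\,\frac{I(u)}{I(1/u)}.
\end{equation}

\begin{lemma} \label{angle}
The functions $I$ and $J$ do not vanish on $\Omega$. For each $u \in \Omega$ there is a number $\kappa \in [\frac32, 2]$ such that
\[
 P(u) = |P(u)|\, e^{i(\kappa \arg u - \pi/2)}.
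\]
Moreover $P(u) \to 0$ as $u \to 0$, and $P(u) \to \infty$ as $u \to \infty$.
\end{lemma}

\begin{proof}
Suppose that $\theta = \arg u \geq 0$, and put $\psi = \arg(1+u)$. For $0 \leq s \leq 1$ we have
\[
 0 \leq \arg(1+su) \leq \psi \leq \arg(u+s) \leq \theta.
\]
Take square roots and integrate. As a sector of angle less than $\pi$ is convex, $I(u)$ and $J(u)$ are non-zero and
\[
 0 \leq \arg I(u) \leq \psi/2 \leq \arg J(u) \leq \theta/2.
\]
So $2\theta + \arg I(u) - \arg J(u)$ lies between $3\theta/2$ and $2\theta$, as required. The case $\theta<0$ follows because $I$ and $J$ commute with complex conjugation. Both $I$ and $J$ have positive limits as $u \to 0$, which gives the first limit. The second follows from $P(1/u) = -1/P(u)$.
\end{proof}

Consider the following half-plane and sector in $\C^*$:
\[
 N = \{ -\pi/4 < \arg u < 3\pi/4 \}, \qquad N_0 = \{ 0 \leq \arg u \leq 2\pi/3 \} \subset N.
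\]
Lemma \ref{angle} gives at once
\begin{align}
 u \in N &\implies P(u) \in \Omega, \label{inW} \\
 |\arg u| < \pi/4 &\implies \Im P(u) < 0, \label{lower} \\
 \pi/2 < \arg u < 3\pi/4 &\implies \Im P(u) > 0, \label{upper} \\
 u \in N_0 &\implies |\arg P(u)| \leq 5\pi/6. \label{bound}
\end{align}
The set $c(N)$ will be our chart on $\Mt$.

\begin{lemma} \label{overlap}
\textup{(a)} Every point of $\Mt$ has the form $g\,c(u)$ with $g \in \Gamma$ and $u \in N_0$.

\textup{(b)} If $c(u) = g\,c(u')$ with $u,u' \in N$ and $g \in \Gamma$, then one of the following holds:
\begin{enumerate}
\item[(i)] $g = 1$ and $u = u'$;
\item[(ii)] $g = \Delta$ and $|\arg u| < \pi/4$;
\item[(iii)] $g = \Sigma^{\pm1}$ and one of $u$, $u'$ has argument greater than $\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an ordering $(e_1,e_2,e_3)$ of the roots of a cubic, an affine map takes it to $(-1,0,u)$ with $u = (e_3-e_2)/(e_2-e_1)$. The roots form a possibly flat triangle whose angle at $e_2$ is $\pi - |\arg u|$. Choose $e_2$ so that this angle is at least $\pi/3$. Exchanging $e_1$ and $e_3$ inverts $u$, so we can arrange that $u \in N_0$. As $\Gamma$ is transitive on the framings of a curve up to sign, this proves (a).

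In (b) there is an isomorphism $C_{u'} \to C_u$ whose matrix on homology, with respect to the framings $(\alpha',\beta')$ and $(\alpha,\beta)$, is $\pm g$. It takes $(-1,0,u')$ to one of the six orderings of $\{-1,0,u\}$, which we consider in turn.

The ordering $(-1,0,u)$ gives (i).

The orderings $(0,-1,u)$ and $(-1,u,0)$ give $u + u' = -1$ and $1/u + 1/u' = -1$ respectively. Neither can occur, since the half-planes $N$ and $1/N$ are closed under addition and do not contain $-1$.

The ordering $(u,0,-1)$ gives $u' = 1/u$, so $|\arg u| < \pi/4$. The two segments are exchanged, so $\alpha' \mapsto \pm\beta$ and $\beta' \mapsto \pm\alpha$. As $\det g = 1$ we have $g = \Delta$, which is (ii).

The ordering $(u,-1,0)$ gives $u' = -1/(1+u)$. Hence one of $u$, $u'$ has negative real part, and so has argument in $(\pi/2,3\pi/4)$. Their imaginary parts have the same sign, so both are positive. For $\Im u > 0$ the formula
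\[
 y = \sqrt{-z}\,\sqrt{z+1}\,\sqrt{u-z}
\]
lifts the solid triangle with vertices $-1,0,u$ continuously to $C_u$. The sides $[-1,0]$ and $[0,u]$ lift to $\gamma_\beta$ and $\gamma_\alpha$. The boundary of the lifted triangle is null-homologous, so the lift $\gamma$ of $[u,-1]$ satisfies $\gamma - \iota\gamma = -\alpha-\beta$ in homology. The same holds for $u'$, and up to $\iota$ our isomorphism takes one lifted triangle to the other. Thus $(\alpha',\beta') \mapsto \pm(\beta,-\alpha-\beta)$, so $g = \Sigma$ and (iii) holds.

The ordering $(0,u,-1)$ is the previous case with $u$ and $u'$ exchanged, and gives (iii) with $g = \Sigma^{-1}$.
\end{proof}

By (\ref{inW}) and Lemma \ref{chart} there is a holomorphic map $f_0: N \to W$ with $r \circ f_0 = P$.

\begin{prop} \label{lift}
The formula $f(g\,c(u)) = g f_0(u)$, for $g \in \Gamma$ and $u \in N$, defines a $\Gamma$-equivariant holomorphic map $f: \Mt \to X$ with $\bar Z \circ f = p$.
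\end{prop}

\begin{proof}
By Lemma \ref{overlap}(b) the map $c$ is injective on $N$, so it is a biholomorphism onto an open set. The translates of this set cover $\Mt$ by part (a). It remains to check that $c(u) = g\,c(u')$ implies $f_0(u) = gf_0(u')$.

These two points have the same image under $\bar Z$, because $p$ and $\bar Z$ are equivariant. As $\bar Z$ is injective on $W$ and on $gW$, it is enough to show that $f_0(u) \in gW$ or that $f_0(u') \in g^{-1}W$. In case (i) this is trivial. In case (ii) it follows from (\ref{lower}) and Lemma \ref{chart}(a). In case (iii) one of $f_0(u)$, $f_0(u')$ lies in $\Sigma W \cap \Sigma^{-1}W$, by (\ref{upper}) and Lemma \ref{chart}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
A proper non-constant holomorphic map of connected Riemann surfaces takes every value the same number of times, counted with multiplicity \cite[Thm 4.24]{F}. In view of Proposition \ref{lift} and Theorem \ref{aut}, it suffices to show that $f$ is proper and takes the value $x_0$ exactly once.

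Suppose that $f(\tau_n) \to x$, and write $\tau_n = g_n c(u_n)$ with $u_n \in N_0$. The points $g_n^{-1}f(\tau_n) = f_0(u_n)$ have width at most $5/6$ by (\ref{bound}). By Lemma \ref{finite} we may pass to a subsequence with $g_n = g$ and $x \in gW$. Then $P(u_n)$ converges to $r(g^{-1}x) \in \Omega$, so by Lemma \ref{angle} the $u_n$ stay away from $0$ and $\infty$. As $N_0$ is closed in $\C^*$, a subsequence of $(u_n)$ converges in $N_0$. The corresponding subsequence of $(\tau_n)$ converges, and so $f$ is proper.

Now suppose that $f(g\,c(u)) = x_0$ with $u \in N_0$. Then $g^{-1}x_0 = f_0(u)$ lies in $W$, so Lemma \ref{rigid} gives $g \in \{1,\Delta\}$ and $P(u) = -i$. By Lemma \ref{angle}, $u$ is real and positive. On the positive real axis $I > 0$ and $I' > 0$, so by (\ref{ratio}) the function $iP(u) = u^{3/2}I(u)/I(1/u)$ has positive derivative there. Its value at $1$ is $1$. Hence $u = 1$ and $P'(1) \neq 0$. Since $\Delta$ fixes $c(1)$, the fibre of $f$ over $x_0$ is the single point $c(1)$, with multiplicity one.
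\end{proof}

Let $L^\times$ be the space of elliptic curves with a non-zero holomorphic differential. Each of its points is uniquely of the form $(y^2 = z^3+az+b,\ dz/y)$. So $L^\times$ is the space of unordered triples of distinct complex numbers with sum zero, and its fundamental group is $\Br_3$. Let $\Sph(\D) \subset \Aut^0(\D)$ be the subgroup generated by the twists
\begin{equation} \label{sph}
 \Phi_T = \Delta\Sigma^{-1}[-1], \qquad \Phi_S = \Sigma\Phi_T^{-1}[-2].
\end{equation}

\begin{cor} \label{cover}
There is a biholomorphism $F: \widetilde{L^\times} \to \Stab^0(\D)$ under which $(Z(S),Z(T)) = (\int_\alpha\lambda, \int_\beta\lambda)$. It carries the action of the deck group $\Br_3$ to an action by autoequivalences, namely that of the subgroup $\Sph(\D)$, which has index five in $\Aut^0(\D)$.
\end{cor}

\begin{proof}
Adding a framing gives an $\SL(2,\Z)$-covering of $L^\times$, which $(\tau,\int_\beta\omega)$ identifies with $\h \times \C^*$. Thus $\widetilde{L^\times} = \h \times \C$, with coordinates $(\tau,t)$ such that $\int_\beta\omega = e^{i\pi t/5}$. By (\ref{scale}) the periods $\Pi$ of $\lambda$ satisfy $\Pi(\tau,t) = e^{-i\pi t}\,\Pi(\tau,0)$.

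The quotient of $\Stab^0(\D)$ by the even shifts is the space $Y$ of pairs $(x,Z)$ with $x \in X$ and $Z$ a representative of $\bar Z(x)$. As $\h$ is simply connected, the map $\tau \mapsto (f(\tau),\Pi(\tau,0)) \in Y$ lifts to a holomorphic map $\sigma: \h \to \Stab^0(\D)$. Put $F(\tau,t) = t \cdot \sigma(\tau)$. This has the required central charge. It is a biholomorphism because $\sigma \circ f^{-1}$ is a section of the principal $\C$-bundle over $X$.

A deck transformation $\delta$ changes the framing by some $g \in \SL(2,\Z)$. Choose $\Phi \in \Aut^0(\D)$ acting on $K(\D)$ by $g$. Then $F\delta$ and $\Phi F$ lift the same map to $Y$, so they differ by a fixed even shift. Hence $F$ identifies the deck group with a subgroup $G \subset \Aut^0(\D)$ which maps onto $\Gamma$. The deck transformations with $g = \pm1$ are $t \mapsto t + 5n$, so $G \cap \Z = 5\Z$. As $\Z$ is central, $G$ is normal with quotient $\Z/5$.

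The abelianisation of $\Aut^0(\D)$ is the map $\ell$ onto $\Z$ with $\ell(\Sigma) = 2$ and $\ell(\Delta) = 3$, so $G = \ell^{-1}(5\Z)$. By (\ref{sph}) we have $\ell(\Phi_S) = \ell(\Phi_T) = -5$, and so $\Sph(\D) \subset G$. Conversely $\Sph(\D)$ contains $\Sigma[-2]$ and $\Delta[-3]$, whose images generate $\Gamma$, and it contains $(\Sigma[-2])^3 = [-5]$. Therefore $\Sph(\D) = G$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BM}
Arend Bayer and Emanuele Macr\`{i}.
\newblock The space of stability conditions on the local projective plane.
\newblock {\em Duke Math. J.}, 160(2):263--322, 2011.

\bibitem{Bo}
Mario Bonk.
\newblock Conformal maps and critical points of {E}isenstein series, 2025, arXiv:2506.21471.

\bibitem{B}
Tom Bridgeland.
\newblock Stability conditions on triangulated categories.
\newblock {\em Ann. of Math. (2)}, 166(2):317--345, 2007.

\bibitem{Br2}
Tom Bridgeland.
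\newblock Spaces of stability conditions.
\newblock In {\em Algebraic geometry---{S}eattle 2005. {P}art 1}, volume~80 of {\em Proc. Sympos. Pure Math.}, pages 1--21. Amer. Math. Soc., 2009.

\bibitem{BQS}
Tom Bridgeland, Yu Qiu, and Tom Sutherland.
\newblock Stability conditions and the {$A_2$} quiver.
\newblock {\em Adv. Math.}, 365:107049, 2020.

\bibitem{BS}
Tom Bridgeland and Ivan Smith.
\newblock Quadratic differentials as stability conditions.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 121:155--278, 2015.

\bibitem{F}
Otto Forster.
\newblock {\em Lectures on {R}iemann surfaces}, volume~81 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1981.

\bibitem{I}
Akishi Ikeda.
\newblock Stability conditions on {$\mathrm{CY}_N$} categories associated to {$A_n$}-quivers and period maps.
\newblock {\em Math. Ann.}, 367:1--49, 2017.

\bibitem{Q}
Yu Qiu.
\newblock Stability conditions and quantum dilogarithm identities for {D}ynkin quivers.
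\newblock {\em Adv. Math.}, 269:220--264, 2015.

\bibitem{QW}
Yu Qiu and Jon Woolf.
\newblock Contractible stability spaces and faithful braid group actions.
\newblock {\em Geom. Topol.}, 22(6):3701--3760, 2018.

\bibitem{ST}
Paul Seidel and Richard Thomas.
\newblock Braid group actions on derived categories of coherent sheaves.
\newblock {\em Duke Math. J.}, 108(1):37--108, 2001.

\bibitem{Su}
Tom Sutherland.
\newblock The modular curve as the space of stability conditions of a {$\mathrm{CY}_3$} algebra, 2011, arXiv:1111.4184.

\end{thebibliography}
\end{document}
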